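\documentclass{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Krel}{K^0_{\rm rel}}
\newcommand{\Kflat}{K^0_{\rm flat}}
\newcommand{\Ktop}{K^0_{\rm top}}
\newcommand{\Kone}{K^1_{\rm top}}
\begin{document}
\title{Direct image for relative $K$-theory from finite rank models of the
fibral de Rham complex.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A short proof is given of Berthomieu's theorem on the direct image for the
relative $K$-theory of flat vector bundles under a proper submersion, including
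its compatibility with the flat and topological direct images and its
factorisation for odd dimensional fibres.

The main step concerns short exact sequences of flat bundles. It is deduced
here from the five lemma and the exactness of a mapping cone, without spectral
sequences or small eigenvalues.
\begin{keywords} relative $K$-theory, flat vector bundles, families index,
mapping cone, direct image.
\end{keywords}
\noindent{\textbf{AMS-classification:}} Primary: 19K56, secondary: 58J20,
55R50.
\end{abstract}

\section{Introduction:}

Take two flat complex vector bundles $E$ and $F$ on a compact manifold $M$ and a
smooth isomorphism $f\colon E\to F$. Such data generate the relative $K$-group
$\Krel(M)$. If $\pi\colon M\to B$ is a submersion with closed fibres, the
cohomology of the fibres gives virtual flat bundles $\pi_!E$ and $\pi_!F$ on
$B$, and families index theory turns $f$ into a stable isomorphism between them.
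Berthomieu proved in \cite{Part1} \S3.4 that this defines a morphism
$\pi_*\colon\Krel(M)\to\Krel(B)$, which is compatible with the direct images in
flat and topological $K$-theories, and which factors through flat $K$-theory if
the fibres are oriented and odd dimensional. The purpose of this note is to
reprove this theorem (stated in \S\ref{s:main}), for the same maps and under
the same hypotheses.

The difficulty lies in the relation attached to an exact sequence
$0\to E'\to E\to E''\to0$ of flat bundles. When the extension is deformed to the
split one, the fibral cohomology may jump. In \cite{Part1} Lemma 11, the jump is
analysed by isolating the small eigenvalues of the Dirac operator, rescaling,
and identifying the limits of the differential and of the harmonic forms with
the terms of a spectral sequence. As far as I know, the published version
\cite{Asterisque} follows the same method, and no other proof has been given.

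I avoid this analysis by a suitable choice of stabilisation. The bundle
$V=H^\bullet(Z,E')\oplus H^\bullet(Z,E'')$, with a multiple of the connecting
morphism as differential, maps quasi-isomorphically to the fibral de Rham
complex all along the deformation, by an explicit formula. If the Dirac operator
is stabilised by the odd part of $V$, its kernel is at every moment isomorphic
to the even part of $V$. Nothing jumps, so there is no limit to take. The
general ``suitable data'' of \cite{Part1} \S3.1 with their successive
compatibilities are not needed either, nor are the Mishchenko-Fomenko
subbundles of \cite{Part1} \S3.2.3. The analytic input is reduced to Hodge
theory and to the definition of the index of a family.

The ingredients have the following origins. The construction of
\S\ref{s:top} is a special case of Berthomieu's canonical link, and
Lemma~\ref{l:cocycle} condenses the part of \cite{Part1} \S3.1.2 which is still
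needed. The invertible perturbation of \S\ref{s:hodge} is a classical device,
and I recall it being used for the same purpose in \cite{Asterisque}. Finite
rank models of families of complexes are found in Segal's paper \cite{Segal}.
Hodge theory on the cone of a quasi-isomorphism underlies the relative torsion
of Carey, Mathai and Mishchenko (see \cite{BFK}), and formula \eqref{e:model}
is an elementary instance of homological perturbation. What I believe to be new
is their use in Lemmas \ref{l:cone} and \ref{l:exact}.

Section \ref{s:K} recalls the $K$-groups and their rules of computation. Section
\ref{s:direct} contains the construction, three lemmas and the theorem. No
result of \cite{Part1} or \cite{Asterisque} is used in the proof.

\section{The $K$-theories involved:}\label{s:K}
Vector bundles are smooth and complex, and flat connections are left out of the
notation. An isotopy is a homotopy through isomorphisms. In a composition, an
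isomorphism defined on some direct summands is extended by the identity on the
other ones.

\subsection{Flat and relative $K$-theories:}
The group $\Kflat(M)$ is generated by flat bundles, with a relation $E=E'+E''$
for each exact sequence of flat bundles and parallel morphisms
\begin{equation}\label{e:ses}
0\longrightarrow E'\overset i\longrightarrow E\overset p\longrightarrow E''
\longrightarrow0
\end{equation}
\begin{definition}
$\Krel(M)$ is the abelian group with a generator $[f]$ for each smooth
isomorphism $f\colon E\to F$ between flat bundles, and with the relations
\begin{itemize}
\item[$(i)$] $[f]=0$ when $f$ is isotopic to a parallel isomorphism;
\item[$(ii)$] $[f\oplus g]=[f]+[g]$;
\item[$(iii)$] $[s\oplus p\colon E\to E'\oplus E'']=0$ for each sequence
\eqref{e:ses} and each smooth left inverse $s$ of $i$.
\end{itemize}
\end{definition}
An automorphism $u$ of finite order is isotopic to the identity: use
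$(1-z)+zu$, where $z$ goes from $0$ to $1$ in $\mathbb C$ avoiding finitely many
points. For $f\colon E\to F$ and $g\colon F\to G$, this applies to
$f\oplus g\oplus(gf)^{-1}$, whose cube as an automorphism of $E\oplus F\oplus G$
is the identity. Hence $[f]+[g]+[h^{-1}]=0$ if $h$ is isotopic to $gf$. As a
particular case $[h]+[h^{-1}]=0$, and one gets the usual rules
\begin{equation}\label{e:rules}
[gf]=[f]+[g],\qquad\text{$[f]$ depends only on the isotopy class of $f$.}
\end{equation}

\subsection{Stable isomorphisms:}\label{s:stable}
Let $\ell\colon X\oplus\lambda\to Y\oplus\lambda$ be an isomorphism, with $X$
and $Y$ flat. If $\lambda$ is flat too, then by \eqref{e:rules} the class
$[\ell]$ is unchanged under conjugation by a smooth isomorphism of $\lambda$
onto another flat bundle. In particular it does not depend on the connection of
$\lambda$. For arbitrary $\lambda$, set $[\ell]=[\ell\oplus\Id_{\lambda'}]$,
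where $\lambda\oplus\lambda'$ admits a flat connection (is trivial, for
instance). Two choices $\lambda'$ and $\lambda''$ both give the same class as
$\lambda'\oplus\lambda\oplus\lambda''$. The rules $(ii)$ and \eqref{e:rules}
remain valid for these classes.

The group $\Kone(M)=\Ktop(M\times S^1)/\Ktop(M)$ is generated by automorphisms
of vector bundles, a bundle on $M\times S^1$ corresponding to its monodromy. The
case $X=Y=0$ above gives the first arrow of the sequence
\[
\Kone(M)\longrightarrow\Krel(M)\overset\partial\longrightarrow\Kflat(M)
\longrightarrow\Ktop(M)
\]
in which $\partial[f\colon E\to F]=F-E$ and the last arrow forgets connections.

\section{Construction of the direct image:}\label{s:direct}
From now on $\pi\colon M\to B$ is a proper submersion of compact manifolds,
possibly with boundary, with closed fibre $Z$. The vertical tangent bundle $TZ$
is oriented (this only matters for the statements about odd dimensional fibres)
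and carries a metric $g^Z$. The exponents $+$ and $-$ denote the even and odd
parts of a graded object.

\subsection{Topological $K$-theory and paths of operators:}\label{s:top}
Let $\xi$ be a hermitian bundle with connection on $M$. Write $\cE$ for the
infinite rank bundle on $B$ of smooth $\xi$-valued forms along the fibres, $d$
for its exterior differential and $d^*$ for the $L^2$ adjoint. Put $D=d+d^*$. An
\emph{operator} will mean a family $A=D+a\colon\cE^+\to\cE^-$, where $a$ is
induced by a smooth bundle map on $M$. Operators are elliptic. They form an
affine space, which depends neither on the connection nor on the metric of
$\xi$.

A \emph{stabilisation} of $A$ is a vector bundle $\lambda$ on $B$ with a smooth
map $\varphi\colon\lambda\to\cE^-$ such that
$A+\varphi\colon\cE^+\oplus\lambda\to\cE^-$ is onto. By \cite{AS} Proposition
2.2, stabilisations with trivial $\lambda$ exist, and for any stabilisation
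$\cG={\rm Ker}(A+\varphi)$ is a vector bundle; this holds with additional
compact parameters too. Since surjectivity is an open condition, which persists
when $\lambda$ is enlarged, a compact family of operators has a common
stabilisation. By definition
\[\pi^{\rm Eu}_*[\xi]=[\cG]-[\lambda]\in\Ktop(B)\]
and $\pi_*^{\rm Eu}$ is defined on $\Kone$ by applying this to
$\pi\times\Id_{S^1}$.

Call $A$ \emph{marked} if its kernel $H^+$ and its cokernel $H^-$ are vector
bundles, and are equipped with flat connections. A stabilisation then gives an
exact sequence of vector bundles
\begin{equation}\label{e:four}
0\longrightarrow H^+\longrightarrow\cG\longrightarrow\lambda
\overset\varphi\longrightarrow H^-\longrightarrow0
\end{equation}
If $L$ is the image of $\cG$ in $\lambda$, splittings $\cG\cong H^+\oplus L$ and
$\lambda\cong L\oplus H^-$ yield an isomorphism, unique up to isotopy,
\[e\colon H^+\oplus\lambda\overset\sim\longrightarrow\cG\oplus H^-\]

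Join two marked operators $A_0$ and $A_1$ by a piecewise smooth path $A_t$, with
a piecewise smooth path of stabilisations $(\lambda,\varphi_t)$. A
trivialisation of $\cG_t$ along the interval gives an isomorphism
$\tau\colon\cG_0\to\cG_1$, unique up to isotopy. Put
\begin{equation}\label{e:link}
\ell=e_1^{-1}\,\tau\,e_0\colon H_0^+\oplus H_1^-\oplus\lambda
\overset\sim\longrightarrow H_0^-\oplus H_1^+\oplus\lambda
\end{equation}
and $\kappa(A_0,A_1)=[\ell]\in\Krel(B)$. This class is additive for direct sums.
It is also \emph{invariant under deformation} of all the data, provided
$H_0^\pm$ and $H_1^\pm$ stay identified with fixed flat bundles: the same
construction over $B\times[0,1]$ then gives an isotopy of $\ell$.

\begin{lemma}\label{l:cocycle}
$\kappa(A_0,A_1)$ depends neither on the path nor on the stabilisations, and
\begin{equation}\label{e:cocycle}
\kappa(A_0,A_1)+\kappa(A_1,A_2)=\kappa(A_0,A_2)
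\end{equation}
In particular $\kappa(A_0,A_0)=0$ and $\kappa(A_1,A_0)=-\kappa(A_0,A_1)$.
\end{lemma}
\begin{proof}
Adding to $\lambda$ a summand on which $\varphi_t$ vanishes only adds an
identity to $\ell$. Given two choices $(A_t,\lambda,\varphi_t)$ and
$(A'_t,\lambda',\varphi'_t)$, let $(\nu,\chi)$ be a common stabilisation of all
the $(1-r)A_t+rA'_t$ with $r\in[0,1]$. With
$\lambda\oplus\lambda'\oplus\nu$ as stabilising bundle, the linear deformations
\[(A_t;\varphi_t,0,0)\leadsto(A_t;\varphi_t,0,\chi)\leadsto
(A'_t;0,\varphi'_t,\chi)\leadsto(A'_t;0,\varphi'_t,0)\]
preserve surjectivity. This proves the independence. For \eqref{e:cocycle},
stabilise a path from $A_0$ to $A_2$ which passes through $A_1$. The two
occurrences of $e_1$ cancel, so that
$\ell_{12}\ell_{01}=\ell_{02}\oplus\Id_{H_1^-}$ with evident notation.
\end{proof}

\subsection{Odd dimensional fibres:}\label{s:hodge}
Assume in this paragraph that $n=\dim Z$ is odd, and choose a unitary connection
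on $\xi$. In an oriented orthonormal frame of $TZ$ one has
$D=\sum c({\tt w}_k)\nabla_{{\tt w}_k}$, where
$c({\tt w})={\tt w}^\flat\wedge-\iota_{\tt w}$. The Hodge operator
$*_Z=c({\tt w}_1)\cdots c({\tt w}_n)$ is odd, unitary, of square $\pm1$ and
parallel along the fibres. It commutes with each $c({\tt w}_k)$, hence with $D$.
Let $J$ be whichever of $*_Z$ and $\sqrt{-1}\,*_Z$ is skew adjoint. For real
$r$,
\begin{equation}\label{e:invertible}
(rD+J)^*(rD+J)=(rD+J)(rD+J)^*=r^2D^2+1
\end{equation}
So $S_\xi=D+J\colon\cE^+\to\cE^-$ is invertible. It is a marked operator, with
$H^\pm=0$.

\subsection{Flat bundles:}\label{s:flat}
For a flat bundle $E$ on $M$, the fibral cohomology $H=H^\bullet(Z,E)$ is a
graded flat bundle on $B$ (see \cite{BL} \S III(f)). Its sheaves of parallel
sections are the higher direct images of that of $E$, so the long exact sequence
attached to \eqref{e:ses} has parallel morphisms. Thus $\pi_!E=H^+-H^-$ defines
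a morphism $\pi_!\colon\Kflat(M)\to\Kflat(B)$.

Choose a hermitian metric on $E$, and write $D_E$ for the operator $D$ of the
flat connection. Hodge theory identifies $H$ with the bundle of harmonic forms,
and $\cE^-=H^-\oplus D_E\cE^+$ orthogonally. So $D_E$ is marked by $H^\pm$. As
the harmonic forms have locally constant dimension, the harmonic projection and
the Green operator depend smoothly on the point of $B$ \cite{KS}.

\subsubsection{Finite rank models:}
A \emph{model} of $E$ is a bounded complex $(V^\bullet,v)$ of finite rank
hermitian bundles on $B$, with a smooth morphism of complexes
$j\colon(V,v)\to(\cE,d)$ which induces an isomorphism in cohomology over each
point of $B$.

\begin{lemma}\label{l:cone}
For any model, $(V^-,j)$ is a stabilisation of $D_E$, and the following map is
an isomorphism:
\[\theta\colon\cG\longrightarrow V^+,\qquad
\theta(\sigma,x)=j^*\sigma-(v+v^*)x\]
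\end{lemma}
\begin{proof}
Work over a point of $B$. An odd harmonic form differs from an element of $jV^-$
by an exact form, and odd exact forms lie in $D_E\cE^+$. So $D_E+j$ is onto.
Since $V$ and $H$ have the same Euler characteristic, \eqref{e:four} shows that
$\dim\cG=\dim V^+$.

The differential $b(\sigma,x)=(d\sigma+jx,-vx)$ of the mapping cone
$\cE\oplus V$ is exact, because $j$ is a quasi-isomorphism. If
$z=(\sigma,x)\in\cG$ and $\theta z=0$, then
\[(b+b^*)z=\big(D_E\sigma+jx,\ j^*\sigma-(v+v^*)x\big)=0\]
The vectors $bz$ and $b^*z$ are orthogonal, so both vanish. Hence $z=bz'$ for
some $z'$, and $\|z\|^2=\langle b^*z,z'\rangle=0$.
\end{proof}

\subsubsection{Short exact sequences:}
Consider a sequence \eqref{e:ses}. Identify $E$ with $E'\oplus E''$ by
$s\oplus p$, and give it a direct sum metric. Then $D_{E'}\oplus D_{E''}$ and
$D_E$ are two marked operators on $\cE=\cE'\oplus\cE''$.

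\begin{lemma}\label{l:exact}
$\kappa(D_{E'}\oplus D_{E''},D_E)=0$.
\end{lemma}
\begin{proof}
Let $H'$, $H$ and $H''$ be the cohomology bundles of $E'$, $E$ and $E''$, seen
as bundles of harmonic forms with their $L^2$ metrics. Let
$\delta\colon H''\to H'$ be the connecting morphism, which is parallel and of
degree $1$. On the flat bundle $V=H'\oplus H''$, put
$v(x',x'')=(\delta x'',0)$.

\smallskip
\noindent\underline{A path of models:}
One has $\nabla_{\!E}=(\nabla_{\!E'}\oplus\nabla_{\!E''})+\omega$, where
$\omega$ is a one-form with values in ${\rm Hom}(E'',E')$. The curvature of
$\nabla_{\!t}=(\nabla_{\!E'}\oplus\nabla_{\!E''})+t\omega$ is $t$ times that of
$\nabla_{\!E}$, so $\nabla_{\!t}$ is flat. Its fibral differential is
$d_t=(d'\oplus d'')+t\,\omega\wedge$.

For $x''\in H''$, the form $\omega\wedge x''$ is $d'$-closed and represents
$\delta x''$. With the Green operator $G'$ of $\cE'$, put
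$kx''=-d'^*G'(\omega\wedge x'')$, so that
$\omega\wedge x''+d'kx''=\delta x''$. Define
\begin{equation}\label{e:model}
j_t\colon(V,tv)\longrightarrow(\cE,d_t),\qquad
j_t(x',x'')=(x'+tkx'',\,x'')\qquad(0\le t\le1)
\end{equation}
This is a morphism of complexes, as $d_tj_t(x',x'')=(t\delta x'',0)$. On the
subcomplex $H'$ and on the quotient $H''$ it induces the inclusions into $\cE'$
and $\cE''$, which are quasi-isomorphisms. By the five lemma, it is a model of
$(E,\nabla_{\!t})$ for every $t\in[0,1]$.

\smallskip
\noindent\underline{Splitting the last model:}
The flat bundles $I={\rm Im}\,\delta$, $N={\rm Ker}\,\delta$ and
$C={\rm Coker}\,\delta$ fit into three exact sequences with parallel morphisms:
\[0\to I\to H'\to C\to0,\quad 0\to N\to H''\to I\to0,\quad
0\to C\to H\to N\to0\]
The cohomology of $(V,v)$ is $C\oplus N$, and the isomorphism
$\beta\colon C\oplus N\to H$ induced by $j_1$ splits the third sequence. Choose
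smooth splittings of the first two, degree by degree. Together they give
\[\rho\colon V^q\overset\sim\longrightarrow
C^q\oplus N^q\oplus I^q\oplus I^{q+1}
\overset\beta\longrightarrow H^q\oplus I^q\oplus I^{q+1}\]
In this decomposition $v$ maps $I^{q+1}\subset V^q$ identically onto
$I^{q+1}\subset V^{q+1}$, and vanishes on the other two summands. Summing over
even or odd $q$ gives isomorphisms $\rho^\pm\colon V^\pm\to H^\pm\oplus I$. They
are composed of splittings of exact sequences of flat bundles, so by $(iii)$ and
\eqref{e:rules}
\begin{equation}\label{e:rho}
[\rho^+]=[\rho^-]=0\in\Krel(B)
\end{equation}

Let $j_2\colon V\to H\subset\cE$ be the first component of $\rho$. Like $j_1$,
it is a morphism $(V,v)\to(\cE,d_1)$ which induces $\beta$ in cohomology, and so
is any convex combination of the two. We can therefore extend the path of models
to $t\in[1,2]$: keep $d_1$ and $v$ fixed, move $j_1$ linearly to $j_2$, and move
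the metric of $V$ linearly to the one for which $\rho$ is an isometry.

\smallskip
\noindent\underline{Computation of $\kappa$:}
By Lemma \ref{l:cone}, $(\lambda,\varphi_t)=(V^-,j_t)$ stabilises the resulting
path of operators from $D_{E'}\oplus D_{E''}$ to $D_E$, and the maps $\theta_t$
trivialise $\cG_t$ along $[0,2]$. So one may take $\tau=\theta_2^{-1}\theta_0$.
At both ends $j_t$ takes harmonic values, which are orthogonal to the image of
the operator. Hence $\cG_t$ is there the direct sum of the kernel of the
operator and of the kernel of $j_t|_{V^-}$.

At $t=0$ this gives $\cG_0=V^+$, and $\theta_0$ and $e_0$ are identities. At
$t=2$ it gives $\cG_2=H^+\oplus I$ and $e_2=\Id_{H^+}\oplus\rho^-$. Read through
$\rho$, the map $v+v^*\colon V^-\to V^+$ is $0\oplus\Id_I$, so that
$\rho^+\theta_2$ is the parallel involution
$\varepsilon=\Id_{H^+}\oplus(-\Id_I)$. Formula \eqref{e:link} becomes
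\[\ell=(\rho^-)^{-1}\,\varepsilon\,\rho^+\]
All the bundles involved, including $\lambda=V^-$, are flat, and $[\ell]=0$ by
\eqref{e:rho}.
\end{proof}

\subsection{Relative $K$-theory:}\label{s:main}
For a smooth isomorphism $f\colon E\to F$ between flat hermitian bundles on $M$,
$f^{-1}D_Ff$ is an operator for $\xi=E$. It is marked, through $f$, by the
cohomology bundles of $F$.
\begin{definition}\label{d:direct}
$\pi_*[f]=\kappa(D_E,f^{-1}D_Ff)$ and, if $\dim Z$ is odd,
$\pi_\leftarrow E=\kappa(S_E,D_E)$.
\end{definition}
Any two choices of the metrics, and of the unitary connection entering $S_E$,
are joined by a path. Along it the kernels and cokernels stay identified with
the fibral cohomology, or with $0$. By invariance under deformation, neither
class depends on these choices.

\begin{theorem*}[Berthomieu]
$\pi_*$ is a well defined morphism from $\Krel(M)$ to $\Krel(B)$, and the
following diagram commutes:
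\[\begin{CD}
\Kone(M)@>>>\Krel(M)@>\partial>>\Kflat(M)@>>>\Ktop(M)\\
@V{\pi^{\rm Eu}_*}VV@V{\pi_*}VV@V{\pi_!}VV@VV{\pi^{\rm Eu}_*}V\\
\Kone(B)@>>>\Krel(B)@>\partial>>\Kflat(B)@>>>\Ktop(B)
\end{CD}\]
When $\dim Z$ is odd, $\pi_\leftarrow$ is a well defined morphism from
$\Kflat(M)$ to $\Krel(B)$, with $\pi_*=\pi_\leftarrow\circ\partial$ and
$\pi_!=\partial\circ\pi_\leftarrow$.
\end{theorem*}
\begin{proof}
\underline{The relations:}
By invariance under deformation, $\pi_*[f]$ is unchanged by an isotopy of $f$.
If $f$ is parallel, choose metrics which make it an isometry; the two marked
operators then coincide, so $\pi_*[f]=0$. This is relation $(i)$. Relation
$(ii)$ is the additivity of $\kappa$, and relation $(iii)$ is Lemma
\ref{l:exact}.

\smallskip
\noindent\underline{The diagram:}
The right square commutes by \eqref{e:four}, and the middle one by
\eqref{e:link}. For the left one, let $g$ be an automorphism of a trivial flat
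bundle $E$. On the bundle over $M\times S^1$ with monodromy $g$, choose a metric
and a connection which restrict to those of $E$ on $M\times\{0\}$. Stabilise its
operator $D$ over $B\times S^1$ with a trivial $\lambda$. Cutting the circle
open gives a stabilised path from $D_E$ to $g^{-1}D_Eg$, with
$\varphi_1=g^{-1}\varphi_0$. The image of $g$ by $\pi_*^{\rm Eu}$ is
represented by the monodromy $\mu=g\tau$ of $\cG$.

As $g$ identifies the sequences \eqref{e:four} at the two ends, one may take
$e_1=g^{-1}e_0$. Then $\ell$ is an automorphism of the flat bundle
$H^+\oplus H^-\oplus\lambda$, and $e_0$ conjugates it to the automorphism of
$\cG_0\oplus H^-\oplus H^-$ which acts by $\mu$ on $\cG_0$ and exchanges the two
copies of $H^-$. The exchange is isotopic to the identity, so $\ell$ and $\mu$
have the same class in $\Kone(B)$. By \S\ref{s:stable}, the image of this class
in $\Krel(B)$ is $[\ell]=\pi_*[g]$.

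\smallskip
\noindent\underline{Odd dimensional fibres:}
Given $f\colon E\to F$, pull back by $f$ the metric and the unitary connection
of $F$, so that $S_E=f^{-1}S_Ff$. By \eqref{e:cocycle},
\[\pi_*[f]=\kappa(S_E,f^{-1}D_Ff)-\kappa(S_E,D_E)
=\pi_\leftarrow F-\pi_\leftarrow E\]
For $f=s\oplus p$ the left hand side vanishes, whence
$\pi_\leftarrow E=\pi_\leftarrow E'+\pi_\leftarrow E''$. So $\pi_\leftarrow$ is
defined on $\Kflat(M)$, and the displayed equality reads
$\pi_*=\pi_\leftarrow\circ\partial$. Finally
$\partial\pi_\leftarrow E=H^+-H^-$ by \eqref{e:link}.
\end{proof}

\begin{remark*}
It remains to match Definition \ref{d:direct} with the notation of \cite{Part1}.

The link $[\ell_{\pi_*f}]$ of \cite{Part1} Definition 15, computed along a path
of connections from $\nabla_{\!E}$ to $f^*\nabla_{\!F}$ with the suitable data
$(\lambda,\{0\},\varphi)$, is by construction the composition of the links given
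by $e_0$, $\tau$ and $e_1^{-1}$. Links are composed there by direct sum. This
differs from \eqref{e:link} only by identity summands and exchanges of equal
summands, so the two maps $\pi_*$ agree.

The map $\pi_\leftarrow$ of \cite{Part1} (\S3.2.3 and Remark 14) is described
with the operators $D_t$ of the connections
$(1-t)\nabla_{\!E}+t\nabla_{\!E}^*$, where $\nabla_{\!E}^*$ is the adjoint
connection; the connection at $t=\frac12$ is unitary. It uses finite rank
$D_t$-invariant subbundles $\cF^+_t\oplus\cF_t^-\subset\cE$, with $D_t$
invertible on their orthogonal complement and $*_Z\cF^\pm_t=\cF^\mp_{1-t}$. Its
value on $E$ is minus the class of the link composed of the exact sequence
\[0\longrightarrow H^+\longrightarrow\cF_0^+\overset{-D_0}\longrightarrow
\cF_0^-\longrightarrow H^-\longrightarrow0\]
and of $*_Z\colon\cF_0^+\to\cF_1^-\cong\cF_0^-$. After parallel transport, the
latter is isotopic to $*_Z\colon\cF^+_{1/2}\to\cF^-_{1/2}$. Given such
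subbundles, compute $\kappa(D_E,S_E)$ along the path $D_t$
($0\le t\le\frac12$) followed by $D_{1/2}+rJ$ ($0\le r\le1$), stabilised by the
inclusion of $\cF^-$. Then $\cG$ is a graph over $\cF^+$. At the starting point,
\eqref{e:four} is the sequence above. At the end point it reduces to
$-(D_{1/2}+J)\colon\cF^+_{1/2}\to\cF^-_{1/2}$, which is isotopic to $*_Z$ by
\eqref{e:invertible}. So the two maps $\pi_\leftarrow$ agree as well.
\end{remark*}

\end{document}
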